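\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\ov}{\overline}
\newcommand{\op}{\operatorname}
\newcommand{\Irr}{\op{Irr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[F-S indicators, cyclic and abelian defect]{Frobenius-Schur indicators in blocks with cyclic or abelian defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We classify the patterns of Frobenius-Schur indicators on the real-stem of a $p$-block with cyclic defect groups. If the exceptional characters are not real, the two sides of the exceptional vertex always carry opposite signs. Every pattern allowed by this rule and by Murray's theorem occurs.

We then consider a block with abelian defect group $D$ and inertial index $e$, such that each non-trivial cyclic direct factor of $D$ has order at least $e(e+2)$. We construct exceptional characters in such a block, and express their indicators in terms of the canonical character.
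\end{abstract}
\maketitle

\section{Introduction and main results}

For a class function $f$ on a finite group $G$, set
$$
\epsilon(f):=\frac{1}{|G|}\sum_{g\in G}f(g^2).
$$
On an irreducible character this is the Frobenius-Schur (F-S) indicator. It is $+1$, $-1$ or $0$ as the character is orthogonal, symplectic or not real.

Throughout, $p$ is an odd prime. Let $B$ be a real $p$-block of $G$ with a non-trivial cyclic defect group $D$ and inertial index $e$. By work of E. Dade \cite{D}, the vertices of the Brauer tree of $B$ are labelled by $e$ non-exceptional characters and by one family of $\frac{|D|-1}{e}$ exceptional characters. If this family has a single member, we choose that member to be real. J. Green \cite{Gr} showed that the exceptional vertex and the real vertices span a line, the real-stem. So each real non-exceptional character lies to the left or to the right of the exceptional vertex.

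J. Murray \cite[Theorem 1]{M} proved that the indicator is constant on the exceptional characters and on each side of the real-stem, and that these constants agree if the exceptional characters are real. For non-real exceptional characters he showed that the two sides have opposite signs, provided that each side has an odd number of vertices. Later C. Lassueur and Murray \cite{LM} reduced the type of any self-dual indecomposable $B$-module to a computation in $\op{N}_G(D)$. This finds the sign on either side of a given block, and they note the opposite signs when the tree is a star. Their analysis may give another route to our first result, which removes the parity hypothesis, but we have not found the general rule stated.

\begin{Theorem}\label{T:main}
Let $B$ be a real $p$-block with a non-trivial cyclic defect group. Then one of the following holds.
\begin{itemize}
\item[(i)] The exceptional characters are real, and all real irreducible characters in $B$ have the same F-S indicator.
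\item[(ii)] No exceptional character is real. The real irreducible characters on one side of the exceptional vertex have F-S indicator $+1$, and those on the other side have F-S indicator $-1$.
\end{itemize}
\end{Theorem}

Either side may be empty. There is no further restriction on the signs, or on the lengths of the two sides:

\begin{Theorem}\label{T:converse}
Let $a\geq1$ and $\ell,r\geq0$ be integers such that $e:=\ell+r$ divides $p-1$, and let $\eta=\pm1$. Consider the line with $\ell$ vertices on the left and $r$ vertices on the right of an exceptional vertex.
\begin{itemize}
\item[(i)] This line is the Brauer tree of a real $p$-block with cyclic defect group of order $p^a$, all of whose irreducible characters have indicator $\eta$.
\item[(ii)] It is the Brauer tree of such a block with indicators $\eta$ on the left, $0$ at the exceptional vertex and $-\eta$ on the right, if and only if $\frac{p-1}{e}$ is even.
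\end{itemize}
\end{Theorem}

Our last theorem takes Murray's results on exceptional characters beyond cyclic defect. Let $B$ have an abelian defect group $D\ne1$, and set $C:=\op{C}_G(D)$ and $N:=\op{N}_G(D)$. Fix a block $b$ of $C$ with $b^G=B$. Write $b^o$ for its complex conjugate, $\theta$ for its canonical character, $E\leq N/C$ for its stabilizer and $e:=|E|$. We assume:
\begin{equation}\tag{H}\label{H}
\text{each non-trivial cyclic direct factor of $D$ has order at least $e(e+2)$.}
\end{equation}
This holds for every abelian $D$ if $p\geq e(e+2)$, and for every cyclic $D$ of order greater than $p$.

Call $\lambda\in\Irr(D)$ \emph{regular} if its stabilizer in $E$ is trivial. In Section \ref{S:exceptional} we attach an \emph{exceptional character} $X_\lambda\in\Irr(B)$ to each $E$-orbit of regular characters. These are Dade's exceptional characters if $D$ is cyclic and $e>1$. For each $Q\leq D$ the construction also applies to the block $b^{\op{C}_G(Q)}$. The exceptional characters of that block have a common degree $x_Q$, and there is a sign $\delta_Q$ with
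\begin{equation}\label{E:delta}
\frac{x_Q}{|\op{C}_G(Q):C|\,\theta(1)}\equiv\delta_Q\pmod p.
\end{equation}
Finally set $J:=\{\tau\in N/C\mid\tau^2=1,\ b^\tau=b^o\}$. Each coset $\tau\in J$ has a Gow indicator $\epsilon_\tau(\theta):=\frac1{|C|}\sum_{g\in\tau}\theta(g^2)=\pm1$.

\begin{Theorem}\label{T:abelian}
Let $B$ be a $p$-block with an abelian defect group $D$ which satisfies \eqref{H}, and let $\lambda\in\Irr(D)$ be regular. Then $X_\lambda$ is real if and only if $\lambda^\tau=\ov\lambda$ for some $\tau\in J$. In that case $\tau$ is unique and
$$
\epsilon(X_\lambda)=\delta_1\,\delta_{\op{C}_D(\tau)}\,\epsilon_\tau(\theta).
$$
In particular, if some $\tau\in J$ inverts $D$, then all exceptional characters in $B$ have F-S indicator $\epsilon_\tau(\theta)$.
\end{Theorem}

For cyclic $D$ the last sentence is \cite[Theorem 16]{M}. For non-cyclic $D$ we do not determine the indicators of the individual non-exceptional characters, although Proposition \ref{P:formula} gives linear relations among them. We do not know how far \eqref{H} can be weakened.

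We refer to \cite{NT} for block theory and to \cite{I} for character theory.

\section{Examples}\label{S:examples}

{\bf Example 1:} The principal $7$-block of $\op{U}_3(3)$ has Brauer tree
$$
1\ \text{---}\ 27\ \text{---}\ \{32,\ov{32}\}\ \text{---}\ 6.
$$
The sides have lengths $2$ and $1$. Theorem \ref{T:main} forces the character of degree $6$ to be symplectic. In any principal block with cyclic defect, the exceptional characters are real exactly when $e$ is even; see \eqref{E:criterion} below. So a real character in such a block is symplectic if and only if $e$ is odd and the exceptional vertex separates it from the trivial character.

\medskip
{\bf Example 2:} Theorem \ref{T:converse} omits $\ell=r=0$. Examples 2 and 5 of \cite{M} are blocks of this kind, with exceptional indicator $0$ and $-1$ respectively. Tensoring the second with the faithful irreducible character of $Q_8$ gives $+1$. So, as $p$ varies, every pattern allowed by Theorem \ref{T:main} occurs.

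\medskip
{\bf Example 3:} For non-cyclic $D$, the exceptional characters of one block can have all three indicators. Let $p\geq11$ and $G=(D\times\la w\ra)\rtimes\la s,t\ra$. Here $D=C_p\times C_p$, $w$ has order $3$, and $\la s,t\ra$ is dihedral of order $8$ with $s^2=t^4=1$ and $t^s=t^{-1}$. Let $s$ and $t$ invert $w$ and act on $D$ as $\op{diag}(1,-1)$ and $\op{diag}(-1,1)$. Take $\theta$ to be faithful on $\la wt^2\ra$. Then $e=2$, $J=\{sC,tC\}$ and all $\delta_Q$ are $1$. For $\lambda\ne1$, the indicator of $X_\lambda$ is $+1$ if $\lambda$ is trivial on the first factor of $D$, $-1$ if it is trivial on the second, and $0$ otherwise.

\medskip
{\bf Example 4:} The signs $\delta_Q$ cannot be omitted. Let $p=3$ and let $G=Q_8\rtimes C_9$ be the group in \cite[Section 5]{M}, with $\theta$ the non-trivial linear character of $C/D$. Then $e=1$ and $J=\{1\}$. The character $X_1$ has degree $2$, and $|G:C|=4$. So $\delta_1=-1$, while $\delta_D=1$. Indeed $\theta$ is orthogonal and $X_1$ is symplectic.

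\section{Miscellaneous results}\label{S:misc}

Let $H$ be a subgroup of a finite group $G$, and let $t\in\op{N}_G(H)$ with $t^2\in H$. Following R. Gow \cite{G}, for $\chi\in\Irr(H)$ set
$$
\epsilon_t(\chi):=\frac1{|H|}\sum_{h\in H}\chi((th)^2).
$$
If $t\in H$, this is $\epsilon(\chi)$. The following device turns it into an ordinary indicator. Choose a dihedral group $\la w,s\ra$, where $w$ has odd prime order different from $p$ and $s$ is an involution. Let $\omega$ be a faithful linear character of $\la w\ra$. Define
$$
H^+:=\la H\times\la w\ra,(t,s)\ra\leq G\times\la w,s\ra,\qquad\chi^+:=(\chi\times\omega){\uparrow^{H^+}}.
$$

\begin{Lemma}\label{L:plus}
\begin{itemize}
\item[(i)] $\chi^+$ is irreducible and $\epsilon(\chi^+)=\epsilon_t(\chi)$. This is non-zero if and only if $\chi^t=\ov\chi$.
\item[(ii)] Suppose that $t$ normalizes $L\leq H$ and $t^2\in L$. Let $\psi\in\Irr(L)$. If $\epsilon_t(\chi)$ and $\epsilon_t(\psi)$ are non-zero and $\la\chi{\downarrow_L},\psi\ra$ is odd, then $\epsilon_t(\chi)=\epsilon_t(\psi)$.
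\item[(iii)] Let $B$ be a $p$-block of $H$ with $B^t=B^o$. Then the characters $\chi^+$, for $\chi\in\Irr(B)$, form a real block $B^+$ of $H^+$. It has the same defect groups and decomposition matrix as $B$.
\end{itemize}
\end{Lemma}

\begin{proof}
The subgroup $H\times\la w\ra$ has index $2$ in $H^+$, and $(t,s)$ conjugates $\chi\times\omega$ to $\chi^t\times\ov\omega$. So $\chi^+$ is irreducible, and it is real exactly when $\chi^t=\ov\chi$. The elements of $H\times\la w\ra$ contribute $\epsilon(\chi\times\omega)=0$ to $\epsilon(\chi^+)$. The other elements contribute $\epsilon_t(\chi)$, as each $sw^i$ is an involution. This proves (i).

A real irreducible character restricts with even multiplicity to each irreducible character of the opposite indicator. As $\la\chi^+{\downarrow_{L^+}},\psi^+\ra=\la\chi{\downarrow_L},\psi\ra$, we get (ii). Part (iii) is the Fong-Reynolds theorem for the block $B\times\omega$, whose stabilizer is $H\times\la w\ra$.
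\end{proof}

Next let $\mu$ be the M\"obius function of the subgroup lattice of a finite abelian group $D$. We need a form of Weisner's theorem.

\begin{Lemma}\label{L:mobius}
Let $Q\leq D$ and $v\in D\setminus Q$. For any function $\phi$ from the subgroups of $D$ to an abelian group,
$$
\sum_{Q\leq P\leq D}\mu(Q,P)\,\phi(P\la v\ra)=0.
$$
\end{Lemma}

\begin{proof}
Write $\phi(P)=\sum_{S\geq P}\phi'(S)$. Only subgroups $S\geq Q\la v\ra$ appear in the resulting sum. The coefficient of $\phi'(S)$ is $\sum_{Q\leq P\leq S}\mu(Q,P)$, which is $0$ as $S\ne Q$.
\end{proof}

\section{The two sides of the real-stem}\label{S:stem}

In this section $B$ is a real block with a non-trivial cyclic defect group, and $m:=\frac{|D|-1}{e}$. Let $(K,\mathcal O,k)$ be a splitting $p$-modular system with $k$ algebraically closed. For a simple $B$-module $S$, let $P_S$ be its projective cover over $\mathcal OG$, and set $\ov P_S:=k\otimes P_S$. The next lemma is a case of a result of W. Willems \cite{W}.

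\begin{Lemma}\label{L:form}
Let $S$ be an edge of the real-stem, and let $\chi$ be a non-exceptional vertex of $S$. Then $P_S$ has a unimodular $G$-invariant bilinear form $\beta_S$ with $\beta_S(v,u)=\epsilon(\chi)\beta_S(u,v)$.
\end{Lemma}

\begin{proof}
As $S$ is self-dual, $P_S$ has a unimodular invariant form. Since $\op{End}_{\mathcal OG}(P_S)$ is local and $p$ is odd, the symmetric part or the skew part of this form is unimodular. The $\chi$-component of $K\otimes P_S$ is irreducible, and it is orthogonal to the other components because $\chi$ is real. So it is non-degenerate, and the sign of the form is $\epsilon(\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By parts (i)--(iii) of \cite[Theorem 1]{M}, we may assume that no exceptional character is real and that both sides are non-empty. Let $S$ and $T$ be the edges of the real-stem at the exceptional vertex, and let $\epsilon_S$ and $\epsilon_T$ be the indicators of their other vertices. It suffices to show that $\epsilon_S\ne\epsilon_T$.

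Set $A:=\op{End}_{\mathcal OG}(P_S)$. This ring is commutative, as the character of $P_S$ is multiplicity-free. Also $\ov A:=k\otimes A=\op{End}_{kG}(\ov P_S)$. We use the structure of a Brauer tree algebra \cite[Chapter V]{Al}. The shortest paths around the exceptional vertex give maps $\alpha:\ov P_S\to\ov P_T$ and $\alpha':\ov P_T\to\ov P_S$ with
$$
\op{Hom}_{kG}(\ov P_S,\ov P_T)=\alpha\ov A,\qquad\ov A=k[z]/(z^{m+1}),\quad\text{where }z=\alpha'\alpha.
$$

Write $\dagger$ for adjoints with respect to $\beta_S$, $\beta_T$ and their reductions. Thus $\beta_T(\alpha u,v)=\beta_S(u,\alpha^\dagger v)$. Taking adjoints gives $\op{Hom}_{kG}(\ov P_T,\ov P_S)=\ov A\alpha^\dagger$. Set $y:=\alpha^\dagger\alpha$. Then $z\in\ov Ay$, and $y$ is not a unit since $S\not\cong T$. So $y$ generates the radical of $\ov A$, and $\ov A=k[y]$. For $u,u'\in\ov P_S$ we have
$$
\beta_S(yu,u')=\epsilon_S\beta_T(\alpha u',\alpha u)=\epsilon_S\epsilon_T\beta_T(\alpha u,\alpha u')=\epsilon_S\epsilon_T\beta_S(u,yu').
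$$
That is, $y^\dagger=\epsilon_S\epsilon_T\,y$.

Suppose that $\epsilon_S=\epsilon_T$. Then $\dagger$ is the identity on $\ov A$. Its $(-1)$-eigenspace on $A$ is an $\mathcal O$-direct summand with zero reduction, so $\dagger$ is the identity on $K\otimes A$. Now let $\chi$ be an exceptional character. The adjoint of the projection of $K\otimes P_S$ onto its $\chi$-component is the projection onto its $\ov\chi$-component. Hence $\chi=\ov\chi$, a contradiction.
\end{proof}

\section{Blocks with a given real-stem}\label{S:converse}

For a real block with cyclic defect, \cite[Corollary 12]{M} gives this criterion:
\begin{equation}\label{E:criterion}
\begin{gathered}
\text{the exceptional characters are real if and only if}\\
\text{$b$ is real and $e$ is even, or $b$ is not real and $e$ is odd.}
\end{gathered}
\end{equation}

We also need the Brauer trees found by P. Fong and B. Srinivasan \cite{FS} (see also \cite{Cr}), which we state in terms of an abacus. To \emph{fill} a runner is to place beads on a finite non-empty initial segment of it. Let $q$ be a power of an odd prime different from $p$.

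\begin{itemize}
\item[(U)] Suppose that $u:=-q$ has odd order $e$ modulo $p$. The $e$ runners are the residue classes modulo $e$ of non-negative integers. Filling them gives the $\beta$-set of an $e$-core. Advancing the last bead of one runner by one step gives a partition, which labels a unipotent character of a group $G=\op{GU}_n(q)$. Call a runner left or right according to the parity of its last bead.
\item[(O)] Suppose that $u:=q$ has even order $e=2d$ modulo $p$. Take two rows of non-negative integers. The $e$ runners start at $0,\dots,d-1$ in either row, and each step adds $d$ and changes the row. Fill them so that the two rows have different sets of beads. This gives a non-degenerate $d$-cocore. Advancing the last bead of one runner gives a non-degenerate symbol. It labels a unipotent character of a group $G=\op{SO}_{2n+1}(q)$ or $\op{SO}^\pm_{2n}(q)$, which depends only on the cocore. Call a runner left or right according to the row of its last bead.
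\end{itemize}

In both cases the $e$ characters obtained are the non-exceptional characters of a block $B$ of $G$. Its Brauer tree is a line, and the left and right runners give the two sides of the exceptional vertex. Its defect group $D=\la x\ra$ has order $(u^e-1)_p$. The eigenvalues of $x$ other than $1$ on the natural module are $\zeta^{u^i}$, for $0\leq i<e$, where $\zeta$ has order $|D|$. (For $\op{SO}^\pm_{2n}(q)$, \cite{FS} treats the conformal group. The tree is unchanged on restriction, as $p\nmid q-1$ and unipotent characters restrict irreducibly and remain distinct.) These unipotent characters are rational-valued \cite{L2} and invariant under field automorphisms \cite[Theorem 2.5]{Ma}.

L. Ruhstorfer \cite{R} has also used extensions by field automorphisms to separate the two sides of such trees.

\begin{proof}[Proof of Theorem \ref{T:converse}]
Complex conjugation permutes the $\frac{p-1}e$ exceptional characters indexed by characters of $D$ of order $p$. So the condition in (ii) is necessary.

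Tensoring with the faithful irreducible character of $Q_8$ preserves the tree and the defect group, and negates all indicators. So by Theorem \ref{T:main} it is enough to realize the given line with all non-exceptional characters real. We must do so once with real exceptional characters and, if $2e\mid p-1$, once with non-real ones.

Each runner can be made left or right by adding a bead. In case (O), one very long runner keeps the rows different. So every pair $(\ell,r)$ arises, from (U) if $e$ is odd and from (O) if $e$ is even. By Dirichlet's theorem we can choose a prime $q$ such that $u$ has order $e$ modulo $p$ and $(u^e-1)_p=p^a$. The eigenvalues of $x$ show that $|N:C|\leq e$. So $E=N/C$, and $b$ is the only block of $C$ which induces to $B$. Thus $b$ is real. By \eqref{E:criterion}, the exceptional characters in $B$ are real if $e$ is even and non-real if $e$ is odd. It remains to obtain the opposite behaviour.

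\medskip
{\bf Case 1:} $e$ is odd. Let $t$ be the transpose-inverse automorphism of $G=\op{GU}_n(q)$. It takes each element to a conjugate of its inverse, so $\chi^t=\ov\chi$ for all $\chi\in\Irr(G)$. Apply Lemma \ref{L:plus} to $G\leq G\rtimes\la t\ra$. Then $B^+$ has the required tree, and all its characters are real.

\medskip
{\bf Case 2:} $e$ is even and $2e\mid p-1$. This time take $q=q_0^2$, where the odd prime $q_0$ has order $2e$ modulo $p$ and $(q_0^{2e}-1)_p=p^a$. Let $t$ be the automorphism of $G$ which raises matrix entries to the power $q_0$. We first find a subgroup $H$ of index $2$ in $G\rtimes\la t\ra$, and a block $B'$ of $H$ with the same tree as $B$, whose non-exceptional characters are real and $t$-invariant.

If $G$ is split, then $t^2=1$, and we take $H=G$ and $B'=B$. Otherwise write
$$
G=\op{SO}^-_{2n}(q)=\{g\in\op{SO}_{2n}(\ov{\mathbb F}_q)\mid g^{(q)}=\rho g\rho\},
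$$
where $\rho$ is a reflection defined over $\mathbb F_{q_0}$ and $g^{(q)}$ is the entrywise power. Then $t$ has order $4$, and $H:=G\la t^2\ra\cong\op{O}^-_{2n}(q)$. All characters of $H$ are real \cite{Wo}. As $t$ fixes each vertex of the tree of $B$, it fixes each edge. So $2e$ irreducible Brauer characters of $H$ lie over $B$. A block of $H$ which covers $B$ has defect group $D$, and its inertial index is at most $e$, by the eigenvalues of $x$. Hence two blocks cover $B$, and the sign character of $H/G$ interchanges them. Restriction identifies the characters and the tree of either one, say $B'$, with those of $B$. Each unipotent character in $B$ extends to $G\la t\ra$. So both of its extensions to $H$ are $t$-invariant, as required.

Now form the block $(B')^+$ of $H^+$. It has the required tree, and its non-exceptional characters are real. The elements $x$ and $x^t$ have different eigenvalues, since $q_0$ is not a power of $q$ modulo $p$. So $\op{C}_{H^+}(D)=\op{C}_H(D)\times\la w\ra$. A block of this group which induces to $(B')^+$ lies over $\omega$ or $\ov\omega$, and so it is not real. By \eqref{E:criterion}, the exceptional characters in $(B')^+$ are not real.
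\end{proof}

\section{The exceptional characters for abelian defect}\label{S:exceptional}

From now on $D$ is abelian and satisfies \eqref{H}. Let $M$ be the least order of a non-trivial direct factor of $D$, so $M\geq e(e+2)$. For $Q\leq D$ set
$$
G_Q:=\op{C}_G(Q),\qquad b_Q:=b^{G_Q},\qquad E_Q:=\op{C}_E(Q).
$$
As $E$ is a $p'$-group, $D=\op{C}_D(F)\times[D,F]$ for each $F\leq E$.

We recall some standard facts. The block $b_Q$ has defect group $D$ and inertial quotient $E_Q$. If $E_Q=1$, it has just one irreducible Brauer character. Each $b_Q$-subsection is conjugate in $G_Q$ to some $(v,b_{Q\la v\ra})$ with $v\in D$. Two of these are conjugate exactly when the elements $v$ are $E_Q$-conjugate.

Let $f$ be a linear combination of $\Irr(b_Q)$. Write $f_v$ for the $b_{Q\la v\ra}$-component of the function $y\mapsto f(vy)$ on the $p$-regular elements of $G_{Q\la v\ra}$. We extend such functions by zero when taking inner products. Brauer's second main theorem gives
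$$
\la f,f'\ra=\sum_{v\in D/E_Q}\la f_v,f'_v\ra,
$$
where $v$ runs over orbit representatives. For an $E_Q$-stable generalized character $\eta$ of $D$, define $\eta*f$ by $(\eta*f)_v=\eta(v)f_v$. M. Brou\'e and L. Puig \cite{BP} proved that $\eta*f$ is a generalized character whenever $f$ is.

\begin{Lemma}\label{L:orbits}
Let $Q<D$ and $F:=E_Q$. Then each coset of $\Irr(D/Q)$ in $\Irr(D)$ contains at least $|F|+2$ regular $F$-orbits.
\end{Lemma}

\begin{proof}
The coset is $F$-stable and has $|D:Q|\geq3$ elements. So we may assume that $F\ne1$. An element $g\ne1$ of $F$ fixes a proportion at most $1/|[D,g]|\leq1/M$ of the coset. Also $|D:Q|\geq M$. So at least $M-|F|+1>|F|(|F|+1)$ elements of the coset have trivial stabilizer.
\end{proof}

Suppose that for each $P\leq D$ we are given an integral combination $\xi_P$ of the irreducible Brauer characters in $b_P$. For $v\in P$, let $\gamma(v,P)$ be the class function on $G_P$ which takes the value $\xi_P(y)$ at $vy$, for $p$-regular $y$, and which vanishes elsewhere. For a function $f$ on $D$, define
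\begin{equation}\label{E:R}
R^Q(f):=\sum_{v\in D}f(v)\,\gamma(v,Q\la v\ra){\uparrow^{G_Q}}.
\end{equation}
This is a linear combination of $\Irr(b_Q)$, by the second main theorem. The definition imitates the character formula of Deligne and Lusztig \cite{DL}, with the $\xi_P$ as Green functions. The inductive scheme below is modelled on the local systems of Puig and Y. Usami \cite{PU}.

\begin{Proposition}\label{P:system}
There is a unique family $(\xi_Q)_{Q\leq D}$ such that $\xi_D$ is the restriction of $\theta$ to the $p$-regular elements, and for all $Q\leq D$:
\begin{itemize}
\item[(i)] $\la\xi_Q,\xi_Q\ra=|E_Q|/|D|$;
\item[(ii)] $R^Q(\lambda)$ is a generalized character for each $\lambda\in\Irr(D)$.
\end{itemize}
Moreover, for all $\lambda,\nu\in\Irr(D)$ we have
\begin{equation}\label{E:gram}
\la R^Q(\lambda),R^Q(\nu)\ra=|\{g\in E_Q\mid\lambda^g=\nu\}|.
\end{equation}
\end{Proposition}

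\begin{proof}
We use downward induction on $|Q|$. For $Q=D$, the functions $\theta_\lambda:=R^D(\lambda)$ are the irreducible characters in $b$ \cite[5.8.14]{NT}, and all assertions hold.

Let $Q<D$, and assume existence and uniqueness of the $\xi_P$ for $|P|>|Q|$. By uniqueness, $\xi_P^g=\xi_{P^g}$ for $g\in E$. Set $F:=E_Q$ and $c:=|F|/|D:Q|$. Let $R^\circ(f)$ be the part of the sum \eqref{E:R} with $v\notin Q$, which is already defined. For $v\notin Q$ we have
$$
R^\circ(f)_v=\Big(\sum_{v'\in v^F}f(v')\Big)\xi_{Q\la v\ra},\qquad\la\xi_{Q\la v\ra},\xi_{Q\la v\ra}\ra=\frac{|F_v|}{|D|},
$$
where $F_v:=\op{C}_F(v)$. Summing over the $F$-orbits gives
\begin{equation}\label{E:gram0}
\la R^\circ(\lambda),R^\circ(\nu)\ra=|\{g\in F\mid\lambda^g=\nu\}|-c,\quad\text{for }\lambda,\nu\in\Irr(D/Q).
\end{equation}
The same computation over all $v\in D$ shows that (i) implies \eqref{E:gram}.

\medskip
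{\bf Step 1:} {\em Integrality.} Let $f$ be a generalized character of $D$ which vanishes on $Q$. Apply Lemma \ref{L:mobius}, for each $v\notin Q$, to the class functions $\gamma(v,P\la v\ra){\uparrow^{G_Q}}$. We obtain
\begin{equation}\label{E:mobius}
R^\circ(f)=-\sum_{Q<P\leq D}\mu(Q,P)\,R^P(f){\uparrow^{G_Q}}.
\end{equation}
So $R^\circ(f)$ is a generalized character. It has degree $0$.

\medskip
{\bf Step 2:} {\em The candidates.} Let $\Lambda$ represent the regular $F$-orbits on $\Irr(D/Q)$. Then $|\Lambda|\geq|F|+2\geq3$. By Step 1 and \eqref{E:gram0}, each $R^\circ(\lambda-\nu)$, for distinct $\lambda,\nu\in\Lambda$, is a difference of two irreducible characters. For fixed $\lambda$, any two of these have inner product $1$. The classical argument for exceptional characters \cite[Chapter 7]{I} now gives orthonormal generalized characters $Y_\lambda$, all of the same non-zero degree, with
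$$
R^\circ(\lambda-\nu)=Y_\lambda-Y_\nu,\quad\text{for }\lambda,\nu\in\Lambda.
$$
They are unique, as $|\Lambda|\geq3$. Any $\xi_Q$ satisfying (i) and (ii) must give $R^Q(\lambda)=Y_\lambda$, by \eqref{E:gram}. So it must be the restriction of $Y_\lambda$ to the $p$-regular elements. This proves uniqueness, and we define $\xi_Q$ to be that restriction.

The function $\kappa:=Y_\lambda-R^\circ(\lambda)$ does not depend on $\lambda\in\Lambda$. Each $R^\circ(\lambda)$ is constant on the cosets of $Q$ in $G_Q$. Hence so are the $Y_\lambda$ and $\kappa$. For any $\nu\in\Irr(D/Q)$ set $Y_\nu:=R^\circ(\nu)+\kappa$. This is a generalized character, by Step 1.

\medskip
{\bf Step 3:} {\em $\kappa$ is orthogonal to each $R^\circ(\nu)$ with $\nu\in\Irr(D/Q)$, and $\la\kappa,\kappa\ra=c$.} Set $j(\nu):=\la R^\circ(\nu),\kappa\ra$. For distinct $\lambda,\lambda'\in\Lambda$, with $\nu$ not $F$-conjugate to $\lambda'$, equation \eqref{E:gram0} gives
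$$
\la Y_\nu-Y_\lambda,Y_{\lambda'}\ra=j(\nu)-j(\lambda).
$$
So $j$ is constant on the characters in regular $F$-orbits. Suppose that $\nu$ lies in no such orbit and that $j(\nu)\ne j(\lambda)$. Then $Y_\nu-Y_\lambda$ involves each $Y_{\lambda'}$, for $\lambda'\ne\lambda$, with the same non-zero coefficient. There are at least $|F|+1$ such $\lambda'$, and $\la Y_\nu-Y_\lambda,Y_\nu-Y_\lambda\ra\leq|F|+1$. So there are no other constituents. This is impossible, as $Y_\nu-Y_\lambda$ has degree $0$.

Thus $j$ is constant on $\Irr(D/Q)$. But $\sum_\nu R^\circ(\nu)=0$, since $\sum_\nu\nu$ vanishes outside $Q$. So $j=0$. Finally $1=\la Y_\lambda,Y_\lambda\ra=1-c+\la\kappa,\kappa\ra$.

\medskip
{\bf Step 4:} {\em $\kappa_v=0$ for all $v\in D\setminus Q$.} By Step 3 and Fourier inversion on $D/Q$, we have $\la\xi_{Q\la v\ra},\kappa_v\ra=0$. If $F_v=1$, then $\kappa_v$ is a multiple of $\xi_{Q\la v\ra}$, and so it is zero.

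Suppose that $F_v\ne1$. Let $\eta$ be an $F$-stable generalized character of $D/Q$ with $\eta(1)=0$. Then $\eta*\kappa=\eta*Y_\lambda-R^\circ(\eta\lambda)$ is a generalized character, and
$$
\la\eta*\kappa,\eta*\kappa\ra\leq c\max|\eta|^2.
$$
So it is enough to find such an $\eta$ with $\eta(v)\ne0$ and $c\max|\eta|^2<1$.

If $F_v=F$, choose $\nu\in\Irr(D)$ trivial on $Q[D,F]$ with $\nu(v)\ne1$, and take $\eta=\nu-1$. This works, as $|D:Q|\geq|[D,F]|\geq M\geq4|F|$, and equality cannot hold throughout since $|D|$ is odd.

If $F_v\ne F$, then $[D,F]=[D,F_v]\times\op{C}_{[D,F]}(F_v)$, and both factors are non-trivial. So $|D:Q|\geq M^2>4|F|^3$. Choose $\nu\in\Irr(D/Q)$ with $\nu(v)\ne1$, and take $\eta=\sum_{g\in F}(\nu^g-1)$. Then $\eta(v)$ has negative real part and $|\eta|\leq2|F|$, as required.

\medskip
{\bf Step 5:} {\em Conclusion.} By Step 4, $\kappa=\sum_{v\in Q}\gamma(v,Q)$. So $|Q|\la\xi_Q,\xi_Q\ra=c$, which is (i). Also $R^Q(\nu)=Y_\nu$ for $\nu\in\Irr(D/Q)$. As $Q\leq\op{C}_D(F)$, every $\lambda\in\Irr(D)$ has the form $\eta\nu$, with $\eta$ an $F$-stable linear character and $\nu\in\Irr(D/Q)$. Then $R^Q(\lambda)=\eta*R^Q(\nu)$, which gives (ii).
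\end{proof}

All the $R^Q(\lambda)$ have degree $\xi_Q(1)$, which is non-zero. Let $\delta_Q$ be its sign. If $\lambda$ is $E_Q$-regular, meaning that its stabilizer in $E_Q$ is trivial, then \eqref{E:gram} shows that
$$
X_\lambda^Q:=\delta_QR^Q(\lambda)
$$
is an irreducible character in $b_Q$. Distinct regular orbits give distinct characters. We call these the exceptional characters of $b_Q$, and we write $X_\lambda:=X^1_\lambda$.

The $X_\lambda$ agree on $p$-regular elements. If $D$ is cyclic and $e>1$, different vertices of the Brauer tree have different reductions modulo $p$. So in that case the $X_\lambda$ are Dade's exceptional characters.

\begin{Lemma}
The signs $\delta_Q$ satisfy \eqref{E:delta}.
\end{Lemma}

\begin{proof}
Set $d_P:=|D|\xi_P(1)/|G_P|$. Then $d_D$ is a $p$-adic unit, as $\theta$ has defect zero in $C/D$. We must show that $d_Q\equiv d_D\pmod p$. Let $Q<D$ and consider the generalized character
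$$
\Phi:=\sum_{Q\leq P\leq D}\mu(Q,P)R^P(1_D){\uparrow^{G_Q}}.
$$
By Lemma \ref{L:mobius}, its restriction to a Sylow $p$-subgroup of $G_Q$ vanishes outside $Q$. It is constant on $Q$. So $|G_Q:Q|_p$ divides $\Phi(1)$. This means that $\sum_P\mu(Q,P)d_P$ is a $p$-adic multiple of $|D:Q|$. As $\sum_P\mu(Q,P)=0$, the result follows by downward induction.
\end{proof}

\section{From the exceptional characters to the canonical character}\label{S:canonical}

Let $J_Q$ consist of the elements of $J$ which centralize $Q$. If $J_Q$ is not empty, it lies in one coset of $E_Q$, and its elements normalize $E_Q$. For $\tau\in J$ we have $D=\op{C}_D(\tau)\times[D,\tau]$, and $\tau$ inverts the second factor. So $\lambda^\tau=\ov\lambda$ if and only if $\lambda$ is trivial on $\op{C}_D(\tau)$.

Suppose that $n\in N$ normalizes $Q$ and that $b^n=b^o$. The uniqueness in Proposition \ref{P:system} gives $\ov{\xi_P^n}=\xi_{P^n}$ for all $P$. Hence
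\begin{equation}\label{E:conj}
\ov{R^Q(\lambda)^n}=R^Q(\ov{\lambda^n}).
\end{equation}

\begin{Lemma}\label{L:real}
Let $\lambda$ be $E_Q$-regular. Then $X_\lambda^Q$ is real if and only if $\lambda^\tau=\ov\lambda$ for some $\tau\in J_Q$. There is at most one such $\tau$.
\end{Lemma}

\begin{proof}
Sufficiency follows from \eqref{E:conj}, and uniqueness from regularity. Suppose that $X_\lambda^Q$ is real. Then $b_Q$ is real, so $b^n=b^o$ for some $n\in N\cap G_Q$. By \eqref{E:conj}, $\ov{\lambda^n}$ is $E_Q$-conjugate to $\lambda$. So we may choose $n$ with $\lambda^n=\ov\lambda$. Then $n^2$ fixes both $b$ and $\lambda$, whence $n^2\in C$ and $nC\in J_Q$.
\end{proof}

\begin{Lemma}\label{L:parity}
Let $\tau\in J$ and $Q:=\op{C}_D(\tau)$. If $\lambda\in\Irr(D/Q)$ is $E_Q$-regular, then $\epsilon(X_\lambda^Q)=\epsilon_\tau(\theta)$.
\end{Lemma}

\begin{proof}
Choose $t\in\tau$. It inverts $D/Q$, so it normalizes each $P$ with $Q\leq P\leq D$. We show by downward induction on $P$ that $\epsilon_t(X_\lambda^P)=\epsilon_\tau(\theta)$ for every $E_P$-regular $\lambda\in\Irr(D/Q)$. These indicators are non-zero, by \eqref{E:conj} and Lemma \ref{L:plus}(i). The case $P=Q$ is the assertion, as $t\in G_Q$.

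Let $P=D$ and $g\in\tau$. If the $p$-part of $g^2$ is not in $D$, then $\theta_\lambda(g^2)=0=\theta(g^2)$. If it is in $D$, then it is centralized by $g$, and so it lies in $Q\leq\ker\lambda$. Again $\theta_\lambda(g^2)=\theta(g^2)$. Thus $\epsilon_t(\theta_\lambda)=\epsilon_\tau(\theta)$.

Let $P<D$. By Lemma \ref{L:orbits} there is an $E_P$-regular $\nu$ which agrees with $\lambda$ on $P$ and is not $E_P$-conjugate to $\lambda$. Then \eqref{E:mobius} gives
$$
\delta_P(X_\lambda^P-X_\nu^P)=-\sum_{P<S\leq D}\mu(P,S)\,\delta_S\,(X_\lambda^S-X_\nu^S){\uparrow^{G_P}}.
$$
Take the inner product with $X_\lambda^P$. It follows that, for some $S>P$, one of $X_\lambda^S$ and $X_\nu^S$ has odd multiplicity in the restriction of $X_\lambda^P$. Lemma \ref{L:plus}(ii) and the inductive hypothesis finish the proof.
\end{proof}

We can now evaluate the indicator of every $R^Q(\lambda)$. The answer resembles G. Lusztig's formula for symmetric spaces over a finite field \cite{L1}. The count of square roots in the proof is the one behind R. Brauer's local formula \cite[(4A)]{B}.

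\begin{Proposition}\label{P:formula}
For all $Q\leq D$ and all $\lambda\in\Irr(D)$,
\begin{equation}\label{E:formula}
\epsilon(R^Q(\lambda))=\sum_{\tau\in J_Q,\ \lambda^\tau=\ov\lambda}\delta_{\op{C}_D(\tau)}\,\epsilon_\tau(\theta).
\end{equation}
\end{Proposition}

\begin{proof}
For $P\leq D$ set
$$
\sigma(P):=\epsilon(\gamma(1,P)),\qquad\sigma'(P):=\sum_{\tau\in J_P}\frac{\delta_{\op{C}_D(\tau)}\,\epsilon_\tau(\theta)}{|\op{C}_D(\tau)|}.
$$
Let $v\in D$ and let $y\in G_{Q\la v\ra}$ be $p$-regular. Each square root of $vy$ in $G_Q$ centralizes $v$, and $v$ has a square root in $\la v\ra$. So $vy$ has as many square roots in $G_Q$ as $y$ has in $G_{Q\la v\ra}$. Frobenius reciprocity gives $\epsilon(\gamma(v,Q\la v\ra){\uparrow^{G_Q}})=\sigma(Q\la v\ra)$. Thus the left side of \eqref{E:formula} is $\sum_v\lambda(v)\sigma(Q\la v\ra)$. Summing $\lambda$ over each $\op{C}_D(\tau)$ shows that the right side is $\sum_v\lambda(v)\sigma'(Q\la v\ra)$.

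So we must prove that $\sigma=\sigma'$. Assume that $\sigma(P)=\sigma'(P)$ for all $P>Q$. For $\lambda\in\Irr(D/Q)$, the two sides of \eqref{E:formula} then differ by $|Q|(\sigma(Q)-\sigma'(Q))$. It therefore suffices to verify \eqref{E:formula} for a single $\lambda\in\Irr(D/Q)$. Set $F:=E_Q$. Note that $\Irr(D/Q)$ contains an $F$-regular character, by Lemma \ref{L:orbits} if $Q<D$ and trivially if $Q=D$.

\medskip
{\bf Case 1:} $\op{C}_D(\tau)=Q$ for some $\tau\in J_Q$. Take any $F$-regular $\lambda\in\Irr(D/Q)$. Then $\tau$ is the only element of $J_Q$ which inverts $\lambda$. By Lemma \ref{L:parity}, both sides of \eqref{E:formula} equal $\delta_Q\epsilon_\tau(\theta)$.

\medskip
{\bf Case 2:} $\op{C}_D(\tau)>Q$ for all $\tau\in J_Q$. We find an $F$-regular $\lambda\in\Irr(D/Q)$ which no element of $J_Q$ inverts. Both sides of \eqref{E:formula} are then $0$, by Lemma \ref{L:real}. We may assume that $J_Q$ is not empty.

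Write $D=Z\times[D,F]$, where $Z:=\op{C}_D(F)\geq Q$. The elements of $J_Q$ stabilize both factors, and they all act in the same way on $Z$. Suppose first that their fixed subgroup in $Z$ is larger than $Q$. Regularity depends only on the restriction to $[D,F]$. So we can choose a regular $\lambda\in\Irr(D/Q)$ which is non-trivial on that fixed subgroup.

Otherwise $\op{C}_D(\tau)=Q\times\op{C}_{[D,F]}(\tau)$ for each $\tau\in J_Q$, and the second factor is a non-trivial direct factor of $D$. So each $\tau\in J_Q$ inverts a proportion at most $1/M$ of $\Irr(D/Q)$. Each non-trivial element of $F$ fixes a proportion at most $1/M$. As $|J_Q|+|F|-1\leq2e-1<M$, a suitable $\lambda$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:abelian}]
The criterion for reality and the uniqueness of $\tau$ are Lemma \ref{L:real} with $Q=1$. Proposition \ref{P:formula} then gives
$$
\epsilon(X_\lambda)=\delta_1\,\epsilon(R^1(\lambda))=\delta_1\,\delta_{\op{C}_D(\tau)}\,\epsilon_\tau(\theta).
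$$
If $\tau$ inverts $D$, then it inverts every $\lambda$, and $\op{C}_D(\tau)=1$. So the two signs $\delta$ cancel.
\end{proof}

\end{document}
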